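\documentclass[12pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Confirmation bias, cut links and slow learning:\\ a proof without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallo and Langtry's main theorem says that confirmation bias lengthens average consensus time in reversible networks whose agents keep at least half of their attention on themselves. We give a short proof that uses only finite sums and products. Cutting a link adds a rank-one matrix to the network, and every term this adds to the distance from consensus is a product of non-negative numbers. The statement needs one correction. The quantity analysed in the original proof, and in ours, is an influence-weighted $\ell_2$ distance. With the unweighted distance, the theorem holds for symmetric networks but is false for reversible ones, already with three agents.
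\end{abstract}

\newpage
\begin{quote}
\singlespacing
\emph{\footnotesize The human understanding when it has once adopted an opinion [\ldots] draws all things else to support and agree with it.}
\begin{flushright}
\footnotesize F. Bacon, \emph{Novum Organum}, Book I, aphorism 46.
\end{flushright}
\end{quote}

\setstretch{1.2}

A person who stops listening to an opponent has some attention to spare. If she spends it on her own opinion, one expects her society to take longer to agree. \citet{GL} turn this expectation into a theorem. Their agents learn by repeated averaging, as in \citet{degroot}. Before learning begins, each agent drops the neighbours whose beliefs are too far from hers and keeps their weight for herself. If the network is reversible and self-weights are at least one half, then stronger bias means a weakly longer average consensus time.\footnote{This is their Theorem 1. Our references to their numbering are to the version of the paper that states this theorem for reversible networks.}

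This paper looks for the most elementary reason why that is so. The original proof first shows that influence is unchanged by the bias. It then compares two Dirichlet forms, imports a theorem that orders all the eigenvalues, imports a spectral formula for the distance from consensus, and bounds the spectrum from below.

Our proof replaces these tools with one multiplication. The distance from consensus at date $t$ is determined by the trace of $P^{2t}$, where $P$ is the network. Cutting one link turns $P$ into $P+R$, where $R$ has rank one. We multiply out $(P+R)^{2t}$ and find that the trace of each new term is a product of sums of squares. The argument needs no eigenvalues, variational principle or calculus, and it imports no inequality. It covers all the networks, beliefs, levels of bias and tolerances in the original theorem.

The calculation also exposes a problem with the statement. Gallo and Langtry define consensus time through ``the $\ell_2$ norm'', and their proof works with the expression $\frac1n\sum_{k\ge2}\lambda_k^{2t}$ in the eigenvalues of the network. The two agree in general only if the norm is weighted by influence. Our main result is the theorem for that expression. We do not prove it for the unweighted Euclidean norm in all reversible networks, because there it is false: we give three-agent counterexamples for every tolerance up to $2/3$. We also show that the Euclidean statement is true after the tolerance is rescaled by an explicit factor, which equals one in symmetric networks.

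\textbf{Literature review.} The ingredients of the argument have precedents in three fields.

\textbf{Social learning.} The model and the theorem are due to \citet{GL}. So are the observation that their bias preserves reversibility and the device of cutting one pair of links at a time (their Lemma A.3). \citet{demarzo} and \citet{GJ} study learning speed through the second largest eigenvalue modulus.

\textbf{Markov chains.} Comparing reversible chains by their off-diagonal entries goes back to \citet{peskun}; \citet{NR} give an elementary account. The closest earlier result is a theorem of Benjamini and Schramm, published as Theorem 3.1 of \citet{HH}. It says that the average return probability of a continuous-time random walk on a finite graph falls when edge rates rise. \citet{AL} and \citet{lyons} extend it to infinite random networks, the latter by a spectral comparison of traces. Inequality \eqref{eq:goal} below is its counterpart in discrete time.

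\textbf{Trace inequalities.} It is classical that $\tr A^m\le\tr B^m$ when $A$ and $B-A$ are positive semi-definite. The usual proofs either diagonalize, and then apply the min--max principle or Jensen's inequality, or differentiate the trace along the segment from $A$ to $B$; see \citet{HJ} and \citet{carlen}. The last of these is nearest to ours, and rests on the same kind of positivity as our Step 2. Since a cut has rank one, we can dispense with both the segment and the derivative. Examining $\tr(A+B)^m$ one product at a time is an idea from work on the Bessis--Moussa--Villani conjecture \citep{LS,hillar}, whose rank-one case has a matrix proof by \citet{kats}. We regard the factorization of such products in the rank-one case as folklore. Our contribution is its use to prove the learning theorem directly, together with the correction to the statement.

\section{Model}\label{model}

\paragraph{Agents and the network.} A network on agents $1,\dots,n$ is a non-negative matrix $T$ whose rows sum to one. It is taken to be strongly connected and aperiodic. Such a matrix has exactly one probability vector $s$ with $sT=s$, all entries of $s$ are positive, and every row of $T^t$ converges to $s$ \citep[Chapter 1 and Theorem 4.9]{LPW}. We need this standard fact only to give meaning to the definitions. The number $s_i$ is the \emph{influence} of agent $i$. Throughout, $T$ is \emph{reversible}:
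\begin{equation}\label{eq:balance}
s_iT_{ij}=s_jT_{ji}\qquad\text{for all }i,j.
\end{equation}

\paragraph{Learning.} Agents start from beliefs $x_0\in[0,1]^n$. On a network $P$, their beliefs at date $t$ are $P^tx_0$. We write $P^t_{ij}$ for the $(i,j)$ entry of $P^t$.

\paragraph{Confirmation bias.} To \emph{cut} a pair $\{a,b\}$ of distinct agents in $P$ is to add $P_{ab}$ to $P_{aa}$, add $P_{ba}$ to $P_{bb}$, and then set $P_{ab}$ and $P_{ba}$ to zero.

\begin{defn}
For $q\in[0,1]$, the network $T_q$ is obtained from $T$ by cutting every pair $\{a,b\}$ with $|x_{a0}-x_{b0}|>1-q$.
\end{defn}

Thus $T_0=T$, and raising $q$ only cuts further pairs. Off the diagonal, a cut either leaves an equation in \eqref{eq:balance} alone or turns it into $0=0$. Hence $T_q$ satisfies \eqref{eq:balance} with the same $s$, and summing over $i$ gives $sT_q=s$. Cutting a link creates self-links, so whenever $T_q$ is strongly connected it is aperiodic and the rows of $T_q^t$ converge to $s$.

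\section{How cutting links affects learning}\label{results}

Section \ref{speed} states the main result and explains its proof. Section \ref{norm} shows why the norm must be weighted. Complete proofs are in Appendix \ref{proofs}.

\subsection{Speed of learning}\label{speed}

Consider two measures of how far the rows of $P^t$ are from $s$:
\[
D_t(P)=\frac1n\sum_{i,j}\frac{s_i}{s_j}\,\bigl(P^t_{ij}-s_j\bigr)^2,
\qquad
E_t(P)=\frac1n\sum_{i,j}\bigl(P^t_{ij}-s_j\bigr)^2 .
\]
The first is weighted by influence and the second is Euclidean. They coincide if $T$ is symmetric, since $s$ is then uniform.

\begin{defn}\label{def:time}
Let $\epsilon>0$. If $T_q$ is strongly connected, its \emph{average consensus time} and its \emph{Euclidean consensus time} are
\[
\tau_q(\epsilon)=\min\{t\ge1: D_t(T_q)<\epsilon\},
\qquad
\tau^E_q(\epsilon)=\min\{t\ge1: E_t(T_q)<\epsilon\}.
\]
If it is not, both are infinite.\footnote{Gallo and Langtry make the time infinite from a threshold $\overline q$ onwards, and their proof takes $q<\overline q$ to mean that $T_q$ is strongly connected. We adopt that meaning.}
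\end{defn}

We show below that $nD_t(T_q)=\tr T_q^{2t}-1$. In terms of the eigenvalues $\lambda_1=1,\lambda_2,\dots,\lambda_n$ of $T_q$, this says that $D_t(T_q)=\frac1n\sum_{k\ge2}\lambda_k^{2t}$. So $\tau_q(\epsilon)$ is exactly the time in equation (A.3) of \citet{GL}, which is the quantity their proof shows to be monotone.

\begin{thm}[Gallo and Langtry]\label{main}
Let $T$ be reversible, with $T_{ii}\ge\frac12$ for every $i$. If $q\le q'$, then $D_t(T_q)\le D_t(T_{q'})$ at every date $t\ge1$, and $\tau_q(\epsilon)\le\tau_{q'}(\epsilon)$ for every $\epsilon>0$.
\end{thm}

The intuition comes from following a disagreement between the two agents who are about to separate. Give agent $a$ the value $1/s_a$, agent $b$ the value $-1/s_b$, and everybody else zero. Let the society average these values for $k$ periods, and record $a$'s value minus $b$'s. Reversibility and large self-weights ensure that this gap is never negative: averaging does not make the two agents overshoot each other. The effect of the cut on $D_t$ is a polynomial in these gaps with non-negative coefficients, so the cut cannot reduce $D_t$.

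The same calculation gives the two extensions noted by Gallo and Langtry, as well as a lower bound on the effect of the bias.

\begin{rem}\label{extras}
(i) The conclusion of Theorem \ref{main} holds if links are only weakened, provided both directions of a link lose the same fraction of their weight to the self-links and this fraction weakly rises with $q$.
(ii) The bound on self-weights can be replaced by the condition that $\sum_{i,j}s_iT_{ij}y_iy_j\ge0$ for all $y\in\mathbb R^n$.
(iii) In the setting of Theorem \ref{main},
\[
D_t(T_{q'})-D_t(T_q)\ \ge\ \frac1n\sum_{\{a,b\}}(T_{ab}+T_{ba})^{2t},
\]
where the sum is over the pairs that are cut at $q'$ but not at $q$.
\end{rem}

\subsection{The choice of norm}\label{norm}

Read with the unweighted norm, Definition 3 of \citet{GL} describes $\tau^E$. Their proof passes from this definition to the eigenvalues through their Lemma A.1, with eigenvectors normalized to unit length. That step is valid for symmetric networks. For general reversible networks it computes $D_t$ and not $E_t$. The next result shows that no other argument can close the gap.

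\begin{prop}\label{counter}
Take three agents with $x_0=(0,1,\frac12)$. There are reversible networks with all self-weights at least $\frac12$ that have the following properties.
\begin{enumerate}
\item[(i)] For each $\epsilon\in(0,\frac23]$, one of them has $\tau^E_{1/2}(\epsilon)<\tau^E_0(\epsilon)$.
\item[(ii)] For each integer $L$, one of them has $\tau^E_{1/2}(\frac45)\le3$ and $\tau^E_0(\frac45)>L$.
\end{enumerate}
\end{prop}

In these networks agent $C$ holds nearly all the influence, agent $B$ changes her mind very slowly, and agent $A$ listens to both. The link to $B$ keeps $A$ away from the eventual consensus, so cutting it helps $A$. The Euclidean measure charges $A$ in full for the excess weight she puts on $B$. The weighted measure discounts that excess by the small ratio $s_A/s_B$.

\paragraph{An example.} The proof does not depend on numerical work, but the effect is easy to see in a single case. Let
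\[
T=\begin{pmatrix}0.5&0.25&0.25\\0.01&0.98&0.01\\0.0001&0.0001&0.9998\end{pmatrix},
\qquad
T_{1/2}=\begin{pmatrix}0.75&0&0.25\\0&0.99&0.01\\0.0001&0.0001&0.9998\end{pmatrix}.
\]
Both are reversible, with $s$ proportional to $(1,25,2500)$. To two decimal places, the Euclidean distances are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$t$&1&2&3&4\\\hline
$E_t(T)$&0.92&0.80&0.76&0.73\\
$E_t(T_{1/2})$&1.01&0.83&0.73&0.67
\end{tabular}
\end{center}
At $\epsilon=0.75$, the bias shortens the Euclidean consensus time from four periods to three.

How far the Euclidean statement can fail depends on how unequal influence is. Put
\[
K=\max_{i,j}\ \frac12\left(\frac{s_i}{s_j}+\frac{s_j}{s_i}\right).
\]

\begin{prop}\label{euclid}
Under the assumptions of Theorem \ref{main}, $\tau^E_q(K\epsilon)\le\tau^E_{q'}(\epsilon)$ for all $q\le q'$ and $\epsilon>0$. In particular, if $T$ is symmetric then $K=1$ and $\tau^E_q(\epsilon)$ is weakly increasing in $q$.
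\end{prop}

\section{Conclusion}

The slowdown caused by confirmation bias can be checked one link and one term at a time. Reversibility turns the distance from consensus into a trace, re-routing to oneself makes each cut a rank-one change, and large self-weights make every resulting term non-negative. The conclusion concerns a society in which agents are weighted by their influence. When influence is very unequal and agents are counted equally, the same bias can bring the average agent close to her long-run listening weights sooner.

\singlespacing
\setstretch{1.2}
\appendix
\numberwithin{equation}{section}
\newpage
\section{Proofs}\label{proofs}

Write $\langle y,z\rangle=\sum_i s_iy_iz_i$, and let $e_i$ be the $i$th coordinate vector. Call a non-negative matrix $P$ with unit row sums \emph{admissible} if $s_iP_{ij}=s_jP_{ji}$ and $P_{ii}\ge\frac12$ for all $i,j$. The network $T$ is admissible, and cuts preserve admissibility. The first condition says that $\langle y,Pz\rangle=\langle Py,z\rangle$ for all $y,z$, so it also holds for every power of $P$.

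\paragraph{Proof of Theorem \ref{main}.} Let $P$ be admissible.

\textbf{Step 1: the distance is a trace.} Expand the square in $D_t$ and use $s_iP^t_{ij}=s_jP^t_{ji}$:
\begin{equation}\label{eq:trace}
nD_t(P)=\sum_{i,j}P^t_{ij}P^t_{ji}-2\sum_{i,j}s_iP^t_{ij}+\sum_{i,j}s_is_j=\tr P^{2t}-1 .
\end{equation}

\textbf{Step 2: $\langle u,P^ku\rangle\ge0$ for every vector $u$ and integer $k\ge0$.} Put $y=P^{\lfloor k/2\rfloor}u$. For even $k$ the quantity is $\langle y,y\rangle\ge0$. For odd $k$ it is
\[
\langle y,Py\rangle=\sum_i s_i(2P_{ii}-1)\,y_i^2+\sum_{i<j}s_iP_{ij}\,(y_i+y_j)^2\ \ge\ 0 .
\]

\textbf{Step 3: one cut.} Cutting $\{a,b\}$ turns $P$ into $P+R$, where $Ry$ has entry $P_{ab}(y_a-y_b)$ at $a$, entry $P_{ba}(y_b-y_a)$ at $b$, and zeros elsewhere. That is,
\[
Ry=c\,\langle u,y\rangle\,u,\qquad\text{with}\quad u=\frac{e_a}{s_a}-\frac{e_b}{s_b},\quad c=s_aP_{ab}=s_bP_{ba}\ge0 .
\]
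Hence $RP^kR=g_kR$ and $\tr(RP^k)=g_k$, where $g_k=c\,\langle u,P^ku\rangle\ge0$ by Step 2. Now multiply out $(P+R)^{2t}$. One term is $P^{2t}$. Every other term contains an $R$, and we may rotate its factors so that an $R$ comes first without changing its trace. That trace is then of the form
\[
\tr\bigl(RP^{k_1}RP^{k_2}\cdots RP^{k_r}\bigr)=g_{k_1}g_{k_2}\cdots g_{k_r}\ \ge\ 0,
\]
with $r\ge1$ and $k_1,\dots,k_r\ge0$. Therefore
\begin{equation}\label{eq:goal}
\tr\,(P+R)^{2t}\ \ge\ \tr P^{2t}.
\end{equation}

Finally, $T_{q'}$ arises from $T_q$ by finitely many cuts, so \eqref{eq:trace} and \eqref{eq:goal} give $D_t(T_q)\le D_t(T_{q'})$. If $T_{q'}$ is not strongly connected, then $\tau_{q'}(\epsilon)=\infty$. Otherwise $T_q$ is strongly connected too, and any date with $D_t(T_{q'})<\epsilon$ has $D_t(T_q)<\epsilon$. In both cases $\tau_q(\epsilon)\le\tau_{q'}(\epsilon)$. \hfill\qed

\paragraph{Proof of Remark \ref{extras}.}
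(i) Weakening both directions of a link by a fraction $\alpha\in[0,1]$ of their current weight preserves admissibility, and replaces $c$ by $\alpha c$ in Step 3.

(ii) The self-weights were used only to show that $\langle y,Py\rangle\ge0$. This property survives a cut, because $\langle y,Ry\rangle=c\,(y_a-y_b)^2\ge0$.

(iii) The term $R^{2t}$ in Step 3 has trace $g_0^{2t}$, and $g_0=c\,(1/s_a+1/s_b)=P_{ab}+P_{ba}$. A link keeps its original weights until it is cut, so summing over the cuts gives the bound. \hfill\qed

\paragraph{Proof of Proposition \ref{counter}.} Label the agents $A,B,C$. For $\eta,\delta\in(0,\frac14]$, let
\[
T=\begin{pmatrix}\frac12&\frac14&\frac14\\[2pt] \eta&1-\eta-\delta&\delta\\[2pt] \eta^2&\eta\delta&1-\eta^2-\eta\delta\end{pmatrix},
\qquad
s=\frac{(4\eta^2,\ \eta,\ 1)}{4\eta^2+\eta+1}.
\]
All entries of $T$ are positive, its diagonal entries are at least $\frac12$, and \eqref{eq:balance} holds for each of the three pairs. At $q=\frac12$ only $\{A,B\}$ is cut, so $T^*=T_{1/2}$ is strongly connected.

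For fixed $t$, the formulas for $E_t(T)$ and $E_t(T^*)$ are continuous in $(\eta,\delta)$ on the closed square $[0,\frac14]^2$. Any finite set of strict inequalities between these quantities and $\epsilon$ that holds on the boundary therefore also holds at nearby points with $\eta,\delta>0$. So it is enough to establish the required inequalities at $\eta=0$.

Set $\eta=0$ and $\beta=1-\delta$. Then $s=(0,0,1)$, and a row $(y,z,1-y-z)$ contributes $y^2+z^2+(y+z)^2$ to $3E_t$. Both matrices are now upper triangular. In the $t$th power of either one, row $C$ has $(y,z)=(0,0)$ and row $B$ has $(y,z)=(0,\beta^t)$. Row $A$ has $(y,z)=((3/4)^t,0)$ for $T^*$, and $(y,z)=(2^{-t},p_t)$ for $T$, where
\[
p_t=\frac14\sum_{k=0}^{t-1}2^{-k}\beta^{\,t-1-k}\ \ge\ \frac{\beta^t}{4}.
\]
Consequently
\begin{align}
3E_t(T^*)&=2\beta^{2t}+2\,(9/16)^t,\label{eq:after}\\
3E_t(T)&=2\beta^{2t}+4^{-t}+p_t^2+(2^{-t}+p_t)^2\ \ge\ \tfrac{17}{8}\,\beta^{2t}.\label{eq:before}
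\end{align}

\textbf{Part (i).} Choose $m$ with $(9/16)^m<\epsilon/14$, and $\beta>0$ with $\beta^{2m}=10\epsilon/7$. Since $(9/16)^m<10\epsilon/7<1$, we have $\beta\in(\frac34,1)$, and so $\delta\in(0,\frac14)$. By \eqref{eq:after},
\[
3E_m(T^*)<\tfrac{20}{7}\epsilon+\tfrac17\epsilon=3\epsilon .
\]
By \eqref{eq:before}, $3E_t(T)\ge\frac{17}{8}\cdot\frac{10}{7}\epsilon>3\epsilon$ for $t=1,\dots,m$. For small $\eta>0$ it follows that $\tau^E_{1/2}(\epsilon)\le m<\tau^E_0(\epsilon)$.

\textbf{Part (ii).} Take $\delta=0$ as well. Then $\beta=1$ and $p_t=(1-2^{-t})/2$, so
\[
3E_3(T^*)=2+\tfrac{729}{2048}<\tfrac{12}{5},
\qquad
3E_t(T)=\tfrac52+\tfrac32\,4^{-t}>\tfrac{12}{5}\quad\text{for }t=1,\dots,L .
\]
For small $\eta=\delta>0$ it follows that $\tau^E_{1/2}(\frac45)\le3$ and $\tau^E_0(\frac45)>L$. \hfill\qed

\paragraph{Proof of Proposition \ref{euclid}.} Let $P$ be admissible and put $\Delta_{ij}=P^t_{ij}-s_j$. Then $s_i\Delta_{ij}=s_j\Delta_{ji}$, so the numbers $w_{ij}=(s_i/s_j)\Delta_{ij}^2=\Delta_{ij}\Delta_{ji}$ are non-negative and symmetric in $i,j$. We have
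\[
nD_t(P)=\sum_{i,j}w_{ij},
\qquad
nE_t(P)=\sum_{i,j}\frac{s_j}{s_i}\,w_{ij}=\sum_{i,j}\frac12\left(\frac{s_i}{s_j}+\frac{s_j}{s_i}\right)w_{ij}.
\]
Each coefficient in the last sum lies between $1$ and $K$, so $D_t(P)\le E_t(P)\le KD_t(P)$. By Theorem \ref{main},
\[
E_t(T_q)\le KD_t(T_q)\le KD_t(T_{q'})\le KE_t(T_{q'}).
\]
Thus $E_t(T_{q'})<\epsilon$ implies $E_t(T_q)<K\epsilon$. The comparison of consensus times follows as at the end of the proof of Theorem \ref{main}. \hfill\qed

\end{document}
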